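\documentclass[leqno,12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A short construction of three points with noncompact closed convex hull in a Hadamard space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Goodwin and to Lytchak, that three points in a Hadamard space can have a noncompact closed convex hull. As in their work, the space is the Euclidean cone over an infinite graph. We prescribe the vertices of the graph in advance, select its edges by one pigeonhole argument, and assign lengths last. This removes the proof that the construction never dies out, the passage to a limit of metrics, and the preparation of a starting graph with many distant vertices.
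\end{abstract}

\section{Introduction}

Hadamard spaces, or complete CAT(0) spaces, are a common generalization of Hilbert spaces, hyperbolic spaces and complete metric trees. Any two of their points are joined by exactly one geodesic, so convex sets and convex hulls have an evident meaning. In a Hilbert space, compactness of a set passes to its closed convex hull. Gromov \cite[6.B$_1$(f)]{Gromov} asked whether the same holds in every Hadamard space, and the question stayed open even for sets of three points; see the survey \cite{Bacak}.

Several results pointed toward a negative answer. Monod \cite{Monod} found a bounded Hadamard space without extreme points. Basso, Krifka and Soultanis \cite{BKS} found a finite set with noncompact closed convex hull in the larger class of spaces with a conical bicombing. The question was settled in September 2026 by Goodwin \cite{Goodwin}, with an AI-generated example involving a large finite set. Lytchak \cite{Lytchak} simplified that example and reduced the number of points to three, and Goodwin reached three points in parallel in a revision of \cite{Goodwin}. Their result is the subject of this paper.

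\begin{center}
\textbf{Theorem:} \textit{In some Hadamard space there are three points whose closed convex hull is not compact.}
\end{center}

The number three is optimal, because two points span a geodesic segment. We keep Goodwin's strategy, which is to take the cone over a metric graph without short cycles. Most of the work in both existing proofs goes into producing that graph, and our contribution is a shorter way to produce it. The only outside results we use are textbook facts about trees and Euclidean cones, stated where they are needed.

\section{Preliminaries}

Our terminology for metric geometry is that of \cite{BH}. A \textit{geodesic} is an isometrically embedded compact interval. A geodesic space is \textit{CAT(0)} if distances between points on a geodesic triangle never exceed the corresponding distances on the Euclidean triangle with the same side lengths. It is \textit{CAT(1)} if the analogous comparison with the unit sphere holds for triangles of perimeter less than $2\pi$. Metric trees are CAT(1) \cite[II.1.15]{BH}. A subset of a Hadamard space is \textit{convex} if it contains the geodesic between each pair of its points, and $\conv(A)$ is the intersection of all convex sets containing $A$.

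A \textit{metric graph} is a connected graph whose edges are intervals of prescribed positive lengths. The distance $d$ between two of its points is the infimum of the lengths of paths joining them. An \textit{arc} is an injective path, and a \textit{cycle} is a simple closed path. The following lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{standard}
Let $Y$ be a metric graph in which each bounded set meets only finitely many edges and each cycle has length at least $2\pi$. Then $Y$ is a complete CAT(1) space, and each arc of length at most $\pi$ is a geodesic.
\end{lemma}

\begin{proof}
The paths of length at most $L$ from a given point all lie in one finite subgraph, so $Y$ is a complete geodesic space. An arc of length at most $\pi$ and a shorter arc with the same ends would together contain a cycle of length less than $2\pi$, which proves the last assertion. Likewise, the union of the sides of a geodesic triangle of perimeter less than $2\pi$ contains no cycle, so it is a tree. The CAT(1) comparison holds for the path metric of this tree, and distances in $Y$ are no larger.
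\end{proof}

\section{Construction of the three-point example}

We will build a metric graph from a segment and a sequence of finite \textit{generations} of vertices $V_1,V_2,\dots$. Each vertex of $V_n$ is joined by edges of length $\alpha_n<\pi/2$ to two \textit{parents}, and is called their \textit{child}. The parents lie in $V_{n-1}$, or on the segment if $n=1$. Three properties matter:
\begin{enumerate}[label=(\alph*)]
\item every cycle has length at least $2\pi$, so the cone over the graph is CAT(0);
\item $\sum\alpha_n=\infty$, so the graph is unbounded;
\item $\sum\alpha_n^2<\infty$, so a convex hull in the cone extends a definite distance from the tip as it spreads from parents to children.
\end{enumerate}
Subsection \ref{earlier} compares our argument with the earlier ones. The proof occupies Subsections \ref{graph} and \ref{cone}.

\subsection{The examples of Goodwin and Lytchak}\label{earlier}

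The plan just described is Goodwin's \cite{Goodwin}, and Lytchak \cite{Lytchak} follows it too. Both note that the control of the lengths recalls Monod's example \cite{Monod}. From \cite{Goodwin} we also take the form of the sequence $\alpha_n$ and two ways of inspecting a cycle: through its newest vertex, and through its vertices in $V_1$. Both papers bound the degrees in order to count the vertices in a ball, and both get down to three points by attaching many chords of length slightly below $\pi$. We do the same. Avoiding short cycles by joining distant vertices of small degree is a classical idea, found in the work of Erd\H{o}s and Sachs \cite{ES} and of Chandran \cite{Chandran}. Cones over graphs without short cycles were used earlier by Gromov, Kondo, and Mendel and Naor; see \cite{MN}, which also contains the tree argument of Lemma \ref{standard}.

Our proof departs from \cite{Goodwin,Lytchak} in three ways.
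\begin{enumerate}
\item In both papers, children are added until no eligible pair of parents is left. The size of each generation is then unknown, and extinction must be excluded by a recursive growth estimate. We fix the sizes beforehand and use only half the capacity of each generation. A pair of parents is then always available, and there is no growth to estimate.

\item In both papers, eligibility is defined by the edge lengths, and the final space is studied as a limit of finite metric graphs with decreasing metrics. We select the edges without reference to lengths, and then define a single metric on the finished graph.

\item In both papers, the starting graph takes part in the selection of parents, so it must supply many distant vertices. Lytchak attaches two rounds of matchings to a circle to obtain a large $2\pi$-separated set. Goodwin attaches one round, counts the next generation by a separate argument, and shows that the relevant shortest paths in later generations avoid the circle. We start from isolated vertices and attach a plain segment afterwards. The new cycles are long enough as soon as the lengths decrease slowly, which we are still free to arrange.
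\end{enumerate}

\subsection{Building a graph with long cycles}\label{graph}

Fix disjoint sets $V_1,V_2,\dots$ with $|V_n|=500\cdot 2^n$. The first step is purely combinatorial.

\begin{theorem}\label{combinatorial}
Each vertex of $V_n$, $n\geq2$, can be joined to two distinct parents in $V_{n-1}$ so that, in the resulting graph $G$, a cycle whose latest generation is $V_n$ has more than $4+n/4$ edges.
\end{theorem}

\begin{proof}
Start with $V_1$ and no edges. Add the other vertices one at a time, in order of generation. We allow each vertex at most $8$ children, so all degrees stay at most $10$. Call a vertex \textit{available} if it has fewer than $8$ children.

Suppose it is the turn of $w\in V_n$. So far, fewer than $2|V_n|=4|V_{n-1}|$ edges join $V_n$ to $V_{n-1}$. Hence more than half of $V_{n-1}$ is available, that is, more than $125\cdot2^n$ vertices. Let $u$ be one of them. At most $11^k$ vertices can be reached from $u$ along $k$ or fewer edges, since at each step we either stay or follow one of at most $10$ edges. Because $11<2^4$,
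\[
11^{2+n/4}<125\cdot 2^n.
\]
So some available $v\in V_{n-1}$ cannot be reached from $u$ along $2+n/4$ or fewer edges. Make $u$ and $v$ the parents of $w$.

Now take a cycle in $G$, and let $w\in V_n$ be the last of its vertices to be added. The cycle consists of the two edges from $w$ to its parents and a path between the parents that was present before $w$. That path has more than $2+n/4$ edges.
\end{proof}

Next we attach the segment $I=[-3,3]$, with its usual length. Write $V_1=\{v_1,\dots,v_{1000}\}$ and join $v_i$ to the two points $\pm(2+i/1000)$ of $I$, which become its parents. These $2000$ points divide $I$ into edges of length at least $10^{-3}$. Finally, for each $n\geq1$, give the edges between the vertices of $V_n$ and their parents the length
\[
\alpha_n=\frac{2\pi}{4+\varepsilon n},\qquad\text{where }\varepsilon=10^{-4}.
\]
This sequence is decreasing and satisfies
\begin{equation}\label{sums}
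0<\alpha_n<\frac{\pi}{2},\qquad \sum_{n}\alpha_n=\infty,\qquad \sum_{n}\alpha_n^2<\infty .
\end{equation}
Every vertex is connected to $I$ through its ancestors, so we obtain a metric graph $Y$.

\begin{theorem}\label{cat1}
The metric graph $Y$ is unbounded and satisfies the hypotheses of Lemma \ref{standard}. In particular, it is a complete CAT(1) space.
\end{theorem}

\begin{proof}
A path from $I$ to $V_n$ passes through all earlier generations, so its length is at least $\alpha_1+\dots+\alpha_n$, which tends to infinity. The generations are finite and nonempty. Thus $Y$ is unbounded, and each bounded set meets finitely many edges.

Let $Z$ be a cycle. Suppose first that $Z$ has no edge in $I$. Each vertex on $I$ has only one edge outside $I$, so $Z$ lies in $G$. If $V_n$ is its latest generation, then all its edges have length at least $\alpha_n$. By Theorem \ref{combinatorial} its length exceeds $(4+n/4)\alpha_n>2\pi$.

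Suppose now that $Z$ has an edge in $I$. It must leave $I$, so it meets $V_1$. If it contains two vertices of $V_1$, then these account for four distinct edges outside $I$, each of length at least $\alpha_2$. The length of $Z$ is then at least
\[
4\alpha_2+10^{-3}\geq 2\pi-\pi\varepsilon+10^{-3}>2\pi .
\]
Otherwise $Z$ meets $V_1$ in a single vertex $v_i$. Since $V_1$ separates $I$ from the later generations, $Z$ consists of the edges from $v_i$ to its parents and the part of $I$ between them. Its length exceeds $2\alpha_1+4>7>2\pi$.
\end{proof}

\subsection{The cone and the three points}\label{cone}

The \textit{Euclidean cone} $X$ over $Y$ is obtained from $[0,\infty)\times Y$ by collapsing $\{0\}\times Y$ to one point, the \textit{tip}. Writing $[t,y]$ for the class of $(t,y)$, its metric is given by
\begin{equation}\label{conemetric}
d_X([t,y],[s,z])^2=t^2+s^2-2ts\cos\bigl(\min\{\pi,d(y,z)\}\bigr).
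\end{equation}
The cone over a complete metric space is complete \cite[Proposition I.5.9]{BH}, and by Berestovskii's theorem the cone over a CAT(1) space is CAT(0) \cite[Theorem II.3.14]{BH}. So $X$ is a Hadamard space. Our three points lie over the ends and the middle of $I$:
\[
A=\{[1,-3],\ [1,0],\ [1,3]\}.
\]
For $r>0$, let $Y_r$ be the set of directions in which their convex hull reaches radius $r$:
\[
Y_r=\{y\in Y:\ [t,y]\in\conv(A)\text{ for some }t\geq r\}.
\]

\begin{lemma}\label{chord}
If both ends of an arc of length $2\alpha<\pi$ lie in $Y_r$, then the whole arc lies in $Y_{r\cos\alpha}$.
\end{lemma}

\begin{proof}
The arc is a geodesic by Lemma \ref{standard}. By \eqref{conemetric}, the part of $X$ over it is therefore isometric to the convex planar sector given in polar coordinates by $|\theta|\leq\alpha$. Each boundary ray contains a point of $\conv(A)$ of radius at least $r$, and hence of first Cartesian coordinate at least $r\cos\alpha$. The straight segment between these two points is a geodesic of $X$, so it lies in $\conv(A)$. It meets every ray of the sector, and along it the first coordinate, and therefore the radius, is at least $r\cos\alpha$.
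\end{proof}

\begin{theorem}\label{main}
The set $\conv(A)$ is not totally bounded. Consequently, the closed convex hull of the three-point set $A$ in the Hadamard space $X$ is not compact.
\end{theorem}

\begin{proof}
Put $\alpha_0=3/2<\pi/2$ and $r_n=\prod_{j=0}^n\cos\alpha_j$. All factors are positive, and $1-\cos\alpha_j\leq\alpha_j^2/2$ is summable by \eqref{sums}. Hence $r_n$ decreases to a limit $r_*>0$.

Lemma \ref{chord}, applied to $[-3,0]$ and $[0,3]$, gives $I\subseteq Y_{r_0}$. For $n\geq1$, the two edges from a vertex of $V_n$ to its parents form an arc of length $2\alpha_n<\pi$. By induction the parents lie in $Y_{r_{n-1}}$, so the lemma places this arc in $Y_{r_n}$. These arcs and $I$ cover $Y$, and therefore $Y_{r_*}=Y$.

Since $Y$ is unbounded, it contains points $y_1,y_2,\dots$ at mutual distances at least $\pi$. Choose $t_j\geq r_*$ with $x_j=[t_j,y_j]\in\conv(A)$. By \eqref{conemetric},
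\[
d_X(x_i,x_j)=t_i+t_j\geq 2r_*\qquad(i\neq j).\qedhere
\]
\end{proof}

The same example gives Lytchak's refinement \cite[Theorem 1.1]{Lytchak}, that the hull contains a neighborhood of the tip. Indeed, the geodesic from $x_1$ to $x_2$ passes through the tip, so the tip belongs to $\conv(A)$. Since $Y_{r_*}=Y$, convexity then puts the whole closed ball of radius $r_*$ about the tip in $\conv(A)$.

\section{Declaration of AI Use}

The simplification and the text of this paper were produced by an AI system, starting from the papers of Goodwin \cite{Goodwin} and Lytchak \cite{Lytchak}. The ideas taken from them and from other sources are identified in Subsection \ref{earlier}.

\end{document}
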